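\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cleanup}{\textsc{cleanup}}
\newcommand{\fixup}{\textsc{fixup}}
\newcommand{\Left}{\mathit{Left}}
\newcommand{\Right}{\mathit{Right}}

\title{Fully Dynamic All Pairs All Shortest Paths and\\ Betweenness Centrality in Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to maintain the shortest path dag of every vertex (APASP), and all betweenness centrality (BC) scores, in a directed graph with positive real weights under vertex updates. Let $\nu^*$ bound the number of edges on shortest paths through any one vertex, in the graph and in its induced subgraphs. The best amortized update time known was $O({\nu^*}^2\log^2 n)$, due to Pontecorvi and Ramachandran. We give a deterministic algorithm with amortized update time $O(n\nu^*\log n+n^2\log^2 n)$.

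The bound is nearly optimal for every value of $\nu^*$. Each update can change $\Omega(n\nu^*)$ dag edges, and under the combinatorial $k$-clique hypothesis no combinatorial algorithm maintains the BC scores polynomially faster.

With fast matrix multiplication we also remove $\nu^*$ altogether. Exact BC scores can be maintained on every graph with $O(n^{2.843})$ amortized arithmetic operations per update, and with $O(n^{2.791})$ for polynomially bounded integer weights.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges and positive real edge weights. The \emph{out-dag} of a vertex consists of the edges on shortest paths that start there, and its \emph{in-dag} consists of the edges on shortest paths that end there. The \emph{all pairs all shortest paths (APASP)} problem~\cite{NPR14b} asks for the out-dags of all vertices. We study its fully dynamic version, in which an update to a vertex $v$ may change the edges incident on $v$, and their weights, in any way. An update is \emph{increase-only} if it only raises weights or deletes edges, and \emph{decrease-only} in the opposite case.

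When one shortest path per pair is enough, Demetrescu and Italiano~\cite{DI04} achieve $O(n^2\log^3 n)$ amortized time per update, and Thorup~\cite{Thorup04} achieves $O(n^2\log^2 n)$. For APASP the known bounds depend on the number $\nu^*$ of edges that can lie on shortest paths through a single vertex. The dags have at most $n\nu^*$ edges in total, and Nasre, Pontecorvi and Ramachandran~\cite{NPR14} handle a decrease-only update in $O(n\nu^*)$ time. Once weights may increase, the known bounds are quadratic in $\nu^*$. They are $O({\nu^*}^2\log n)$ for increase-only updates~\cite{NPR14b}, and $O({\nu^*}^2\log^2 n)$ for fully dynamic updates, by Pontecorvi and Ramachandran~\cite{PR}. We know of no later improvement. For $\nu^*\ge n^{3/2}$ these two bounds are worse than recomputing everything. In this paper we make the dependence on $\nu^*$ linear.

\medskip\noindent
{\bf Betweenness Centrality (BC).}
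Write $\sigma_{st}$ for the number of shortest paths from $s$ to $t$, and $\sigma_{st}(v)$ for the number of them that visit $v$. The BC score of $v$ is $BC(v)=\sum \sigma_{st}(v)/\sigma_{st}$, summed over all $s,t\ne v$ such that $s$ reaches $t$. Brandes~\cite{Brandes01} computes all scores in $O(mn+n^2\log n)$ time, and the three APASP algorithms above maintain them within their stated bounds. Approximate scores have also been maintained dynamically~\cite{BM15,HAY15}; our concern is with exact ones. Kintali~\cite{Kintali} asked whether $O(n^2)$ amortized time per edge update is possible. The recent subcubic APSP algorithm of Alman and Vassilevska Williams~\cite{AV26} extends to static BC with unique shortest paths, with an exponent just below~$3$. Table~\ref{tab} compares our bounds with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
\hline
{\bf Paper} & {\bf Time} & {\bf Updates} & {\bf Maintains}\\
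\hline\hline
Brandes~\cite{Brandes01} & $O(mn+n^2\log n)$ & static & APASP, BC\\
Nasre et al.~\cite{NPR14} & $O(n\nu^*)$ & decrease-only & APASP, BC\\
Nasre et al.~\cite{NPR14b} & $O({\nu^*}^2\log n)$ & increase-only & APASP, BC\\
Pontecorvi, Ramachandran~\cite{PR} & $O({\nu^*}^2\log^2 n)$ & fully dynamic & APASP, BC\\
\hline
{\bf Theorem~\ref{th:main}} & $O(n\nu_0+n^2\log n)$ & increase-only & APASP, BC\\
{\bf Theorem~\ref{th:main}} & $O(n\nu^*\log n+n^2\log^2 n)$ & fully dynamic & APASP, BC\\
{\bf Theorem~\ref{th:general}} (randomized) & $\tO(n^2\sqrt{\nu_0})$ & fully dynamic & APASP, BC\\
{\bf Theorem~\ref{th:general}} (randomized) & $O(n^{2.843})$ & fully dynamic & BC\\
\hline
\end{tabular}
\caption{Exact algorithms for real weights. The parameter $\nu_0\le\nu^*$ is defined below.}\label{tab}
\end{table}

\noindent
{\bf Our Results.}
Fix a sequence of updates. Let $\nu_0\ge n$ bound the number of edges on shortest paths through any given vertex (endpoints included) in the graphs of the sequence. As in~\cite{PR}, let $\nu^*\ge\nu_0$ bound the same quantity in these graphs and in their induced subgraphs. All our amortized upper bounds are for sequences of $\Omega(n)$ updates and include preprocessing.

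\begin{theorem}\label{th:main}
APASP and all BC scores can be maintained deterministically, in $O((m+n)\,n\log n)$ space,
\begin{enumerate}
\item under fully dynamic updates, in amortized time $O(n\nu^*\log n+n^2\log^2 n)$ per update;
\item under increase-only updates, in amortized time $O(n\nu_0+n^2\log n)$ per update.
\end{enumerate}
\end{theorem}

The first bound is never worse than that of~\cite{PR}, and it is better by a factor of $(\nu^*/n)\log n$ when $\nu^*\ge n\log n$. The algorithm does not need to know $\nu^*$. It builds on the tuple system of~\cite{NPR14b,PR} and on the levels of~\cite{Thorup04}. The new idea is to store, for each pair of vertices, only a spanning forest of its shortest path tuples. This forest is defined by a local rule that is stable under deletions, and only its roots have to be kept in priority queues.

The next theorem shows that little room is left. The \emph{combinatorial $k$-clique hypothesis} (see~\cite{JX22}) says that for no $k\ge3$ and $\epsilon>0$ can a combinatorial algorithm detect a $k$-clique in $O(n^{k-\epsilon})$ time. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication.

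\begin{theorem}\label{th:lower}
Fix $\gamma\in[0,1]$, and consider acyclic graphs with $\nu^*\le n^{1+\gamma}$, under insertions and deletions of single edges.
\begin{enumerate}
\item There are arbitrarily long update sequences in which every update changes $\Omega(n^{2+\gamma})$ edges of the out-dags.
\item Under the combinatorial $k$-clique hypothesis, no combinatorial algorithm with polynomial preprocessing time maintains all BC scores in amortized time $O(n^{2+\gamma-\epsilon})$ for any $\epsilon>0$, even on unweighted graphs.
\end{enumerate}
\end{theorem}

Part 2 gives a conditional negative answer to Kintali's question for combinatorial algorithms on directed graphs. Our last theorem makes no assumption about induced subgraphs, and for BC it makes no assumption about shortest paths at all. Let $\omega\in[2,3)$ be a constant such that $n\times n$ rational matrices can be multiplied with $O(n^\omega)$ operations; $\omega=2.3714$ is valid~\cite{ADVXXZ}.

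\begin{theorem}\label{th:general}
For any sequence of fully dynamic updates fixed in advance, there are randomized algorithms, correct with high probability after each update, that maintain in expected amortized time
\begin{enumerate}
\item $\tO(n^2\sqrt{\nu_0})$: APASP and all BC scores, given $\nu_0$;
\item $\tO(n^{(9+\omega)/4})=O(n^{2.843})$: all counts $\sigma_{st}$ and all BC scores, on every graph;
\item $\tO(n^{2+\omega/3})=O(n^{2.791})$: the same, when the weights are integers of size $n^{O(1)}$.
\end{enumerate}
\end{theorem}

In particular, the restriction to combinatorial algorithms in Theorem~\ref{th:lower} cannot be dropped when $\gamma$ is close to $1$. The bound of $9/4$ on the matrix multiplication exponent in the preprint~\cite{OAI} would lower the last two exponents to $2.8125+\epsilon$ and $2.75+\epsilon$.

\medskip\noindent
{\bf Discussion of the Parameter $\nu^*$.}
The parameter ranges from $n$ to $n^2$. It is $O(n)$ when shortest paths are unique in all induced subgraphs, and it is $\Theta(n^2)$ in a complete layered graph with three equal layers. Theorem~\ref{th:main} matches Thorup's bound for distances alone as long as $\nu^*=O(n\log n)$. Above that value it is within one logarithmic factor of the lower bound for explicit dags, and its increase-only part is optimal.

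The only induced subgraphs that our algorithm visits are those obtained by deleting the most recently updated vertices. One would still prefer the bound $\tO(n\nu_0)$, which does not mention them. We prove it for increase-only sequences, but not for fully dynamic ones. There our best bound in terms of $\nu_0$ alone is Theorem~\ref{th:general}(1).

\medskip\noindent
{\bf Overview of the Paper.}
Section~\ref{sec:bc} fixes notation and recalls how the dags yield BC scores. Section~\ref{sec:back} reviews the earlier methods. Section~\ref{sec:alg} presents the main algorithm and proves it correct, and Section~\ref{sec:cost} bounds its cost. Sections~\ref{sec:lower} and~\ref{sec:general} prove Theorems~\ref{th:lower} and~\ref{th:general}, and Section~\ref{sec:concl} concludes.

\section{Fully Dynamic Betweenness Centrality}\label{sec:bc}

We take $V=\{1,\dots,n\}$ and represent an absent vertex as an isolated one. There are no loops or parallel edges, and $w(x,y)=\infty$ if $(x,y)$ is not an edge. Real weights are only added, subtracted and compared. As in~\cite{Brandes01,PR}, an arithmetic operation on path counts or scores has unit cost, and in Section~\ref{sec:general} this applies to all rational arithmetic. The APASP part of Theorem~\ref{th:main} does not use path counts.

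Let $d$ denote distance. For $d(s,t)<\infty$ define
\begin{align*}
I(s,t)&=\{v: d(s,v)+d(v,t)=d(s,t)\},\\
F(s,t)&=\{a: w(s,a)+d(a,t)=d(s,t)\},\\
P(s,t)&=\{u: d(s,u)+w(u,t)=d(s,t)\}.
\end{align*}
These are the vertices that occur on a shortest path from $s$ to $t$ anywhere, directly after $s$, and directly before $t$. All three sets are empty if $d(s,t)=\infty$, and $F(s,s)=P(s,s)=\emptyset$. The sets $P(s,\cdot)$ are the out-dag of $s$ and the sets $F(\cdot,t)$ are the in-dag of $t$. Hence, in every induced subgraph,
\begin{equation}\label{eq:size}
\sum_t|P(s,t)|\le\nu^*\qquad\text{and}\qquad\sum_s|F(s,t)|\le\nu^*.
\end{equation}
Concatenating shortest paths shows that
\begin{equation}\label{eq:mono}
v\in I(s,t)\quad\Longrightarrow\quad P(v,t)\subseteq P(s,t)\ \text{ and }\ F(s,v)\subseteq F(s,t).
\end{equation}

Brandes~\cite{Brandes01} showed that $BC(v)=\sum_{s\ne v}\delta_s(v)$, where $\sigma_{ss}=1$ and
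\[
\sigma_{st}=\sum_{u\in P(s,t)}\sigma_{su}\quad(t\neq s),\qquad
\delta_s(u)=\sum_{t:\,u\in P(s,t)}\frac{\sigma_{su}}{\sigma_{st}}\,(1+\delta_s(t)).
\]
Two passes over each out-dag evaluate these recurrences, in $O(n\nu_0)$ time overall. For Theorem~\ref{th:main} it therefore suffices to produce all the lists $P(s,t)$ after each update.

\section{Background}\label{sec:back}

\subsection{The Tuple System}

We use the tuples of~\cite{NPR14b,PR}, without their path counts. A \emph{locally shortest tuple (LST)} $(sa,ut)$ is a pair of edges $(s,a)$, $(u,t)$ with
\[
a\in F(s,u)\qquad\text{and}\qquad u\in P(a,t).
\]
It stands for the walks that take $(s,a)$, then a shortest path from $a$ to $u$, then $(u,t)$. We allow $a=u$ and $s=t$, and we treat one-edge paths separately. The \emph{weight} of the tuple is
\begin{equation}\label{eq:weight}
w(s,a)+d(a,u)+w(u,t)=d(s,u)+w(u,t)=w(s,a)+d(a,t).
\end{equation}
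The tuple is a \emph{shortest tuple (ST)} if its weight is $d(s,t)$. Its \emph{middle pair} is $(a,u)$, and it \emph{contains} the vertices of $\{s,t\}\cup I(a,u)$.

The algorithms of~\cite{NPR14b,PR} store every LST, and an update to $v$ pays for the LSTs that contain $v$. There can be $\Theta({\nu^*}^2)$ of these, because any edge of the in-dag of $v$ may combine with any edge of its out-dag.

\subsection{The Demetrescu--Italiano and Thorup Methods}

The increase-only algorithm of~\cite{DI04} stores the paths whose proper subpaths are shortest. An update has a \emph{cleanup} phase, which removes the stored paths through the updated vertex, and a \emph{fixup} phase, which generates the missing paths in order of weight. A stored path stays valid until one of its vertices is updated, so generation can be charged to removal. Thorup~\cite{Thorup04} makes this fully dynamic with $O(\log n)$ nested subgraphs, each of which only loses vertices. We follow both ideas, but we prove everything that Theorem~\ref{th:main} needs.

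\section{The Fully Dynamic APASP Algorithm}\label{sec:alg}

\subsection{Canonical Tuples}

Throughout this subsection $H$ is a fixed graph that satisfies \eqref{eq:size}. Minima of vertex sets refer to the order $1<\dots<n$.

\begin{definition}
An LST $(sa,ut)$ is \emph{left-canonical} if $a=\min F(s,u)$, \emph{right-canonical} if $u=\min P(a,t)$, and a \emph{root} if it is both. A \emph{canonical tuple} is an LST together with one of these three \emph{kinds} that applies to it. (So a root is recorded three times.)
\end{definition}

Fix $s\ne t$ with $d(s,t)<\infty$. Call the elements of $F(s,t)\setminus\{t\}$ \emph{first nodes} and the elements of $P(s,t)\setminus\{s\}$ \emph{last nodes}. A vertex that lies in both sets gives two different nodes. The \emph{parent} of a last node $u$ is $\min F(s,u)$, and the parent of a first node $a$ is $\min P(a,t)$. The STs from $s$ to $t$ are the edges of a bipartite graph on the nodes. The next lemma says that the canonical STs form a spanning forest of this graph, with a root in every tree.

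\begin{lemma}\label{lem:forest}
\begin{enumerate}
\item An LST $(sa,ut)$ is an ST iff $a$ is a first node, iff $u$ is a last node.
\item The parent of a last node $u$ is a first node $a$, and $(sa,ut)$ is the only left-canonical LST from $s$ with last edge $(u,t)$. The symmetric statement holds for first nodes and right-canonical LSTs.
\item Following parents from any node leads to a node of a root ST.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from \eqref{eq:weight}, since $a\ne t$ and $u\ne s$ in every LST.

For part 2, let $a=\min F(s,u)$, which exists because $u\ne s$. Some shortest path from $s$ to $u$ begins with $(s,a)$. Appending $(u,t)$ gives a shortest path to $t$, so $u\in P(a,t)$. Thus $(sa,ut)$ is a left-canonical LST, and $a$ is a first node by part 1. Uniqueness holds because $s$ and $u$ determine $a$.

For part 3, let $a$ be the parent of a last node $u$, and let $u'$ be the parent of $a$. Since $u\in P(a,t)$, we have $u'\le u$. So the last nodes along a chain of parents never increase, and eventually $u'=u$. At that point $(sa,ut)$ is a root.
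\end{proof}

\begin{lemma}\label{lem:count}
Any vertex $v$ is contained in at most $n\nu^*+2n^2$ left-canonical tuples, at most $n\nu^*+2n^2$ right-canonical tuples, and at most $3n^2$ roots.
\end{lemma}

\begin{proof}
Let $(sa,ut)$ be an LST with $v\in I(a,u)$. A shortest path from $a$ to $u$ through $v$ remains shortest when we append $(u,t)$, and also when we prepend $(s,a)$. Hence
\begin{equation}\label{eq:through}
v\in I(a,t),\quad u\in P(v,t),\qquad\quad v\in I(s,u),\quad a\in F(s,v).
\end{equation}
A left-canonical tuple is determined by $(s,u,t)$. At most $2n^2$ such tuples have $v\in\{s,t\}$. For those with $v\in I(a,u)$ there are $n$ choices of $s$, and at most $\nu^*$ choices of $(u,t)$ by \eqref{eq:through} and \eqref{eq:size}. Right-canonical tuples are symmetric.

Now let $(sa,ut)$ be a root with $v\in I(a,u)$. By \eqref{eq:through} and \eqref{eq:mono}, $u\in P(v,t)\subseteq P(a,t)$. As $u=\min P(a,t)$, this gives $u=\min P(v,t)$. Symmetrically $a=\min F(s,v)$. So each pair $(s,t)$ has at most one such root. At most $2n^2$ further roots have $v\in\{s,t\}$.
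\end{proof}

\begin{lemma}\label{lem:stable}
Let $H'$ arise from $H$ by deleting a set $D$ of vertices, or by deleting or raising the weights of edges incident on $D$. A canonical tuple of $H$ that contains no vertex of $D$ is a canonical tuple of $H'$ of the same kind and weight, and it contains the same vertices.
\end{lemma}

\begin{proof}
Let the tuple be $(sa,ut)$. Its two edges and all shortest paths from $a$ to $u$ are intact in $H'$, and no distance decreases. So $d(a,u)$, $d(s,u)$ and $d(a,t)$ are unchanged. For a pair whose distance is unchanged, every shortest path of $H'$ is a shortest path of $H$. Therefore $I(a,u)$ is unchanged, and $F(s,u)$ and $P(a,t)$ can only shrink. They still contain $a$ and $u$ respectively, so a minimum attained by $a$ or $u$ is preserved.
\end{proof}

\subsection{Levels and Their Data Structures}

A \emph{level} is a pair of vertex sets $(Y,X)$ with $Y\subseteq X$. The vertices of $X\setminus Y$ are its \emph{centers}. The level maintains the \emph{tables} $d,F,P$ of $G[X]$. It may read the tables $d_Y,F_Y,P_Y$ of $G[Y]$, which the level below supplies; $d_Y=\infty$ on pairs not inside $Y$.

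The \emph{store} of the level is the set of canonical tuples of $G[X]$ that contain a center. According to its kind, a stored tuple $(sa,ut)$ is placed in one of the following:
\begin{itemize}
\item a list $\Left(s,a,t)$, if the kind is left-canonical;
\item a list $\Right(s,u,t)$, if the kind is right-canonical;
\item a binary heap $Q(s,t)$ keyed by weight, if the kind is root.
\end{itemize}
The heads of the lists $\Left(s,a,\cdot)$ and $\Right(\cdot,u,t)$ are arrays of length $n$ attached to the edges $(s,a)$ and $(u,t)$. Each stored tuple is also on three further lists, indexed by its middle pair, by $s$ and by $t$. All lists are doubly linked, and the occurrences of a tuple point to each other. Inserting or removing a tuple thus takes $O(\log n)$ time for the root kind and $O(1)$ time for the other two. We call this the \emph{price} of the tuple.

\subsection{Cleanup and Fixup}

A level changes in only two ways. Either a vertex $v$ is deleted from $X$ and $Y$, or (for Theorem~\ref{th:main}(2), where $Y=\emptyset$) an increase-only update is applied to $v$. We call \cleanup$(v)$ before the change and \fixup{} after it. A new level is built by calling \fixup{} with no tuples stored.

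Procedure \cleanup$(v)$ removes the stored tuples that contain $v$. It empties the lists for $s=v$, for $t=v$, and for all middle pairs with $v\in I(a,u)$. It takes $O(n^2)$ time plus the price of the removed tuples. By Lemma~\ref{lem:stable}, every \emph{survivor} belongs to the store of the changed level.

Procedure \fixup{} (Algorithm~\ref{alg:fixup}) recomputes the tables, \emph{settling} the pairs in order of distance, and adds the missing tuples to the store.

\begin{algorithm}[ht]
\DontPrintSemicolon
set the old tables aside; $d(x,x)\gets0$ for all $x\in X$\;
\lFor{all $s\ne t$ in $X$}{$\mathit{key}(s,t)\gets\min\{w(s,t),\ d_Y(s,t),\ \text{least weight in }Q(s,t)\}$}
\While{some unsettled pair has a finite key}{
take the unsettled pair $(s,t)$ of least key $\delta$; $d(s,t)\gets\delta$; $F\gets\emptyset$; $P\gets\emptyset$\;
\lFor{each root $(sa,ut)$ of weight $\delta$ in $Q(s,t)$}{add $a$ to $F$ and $u$ to $P$}\label{l:roots}
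\lIf{$d_Y(s,t)=\delta$}{add $F_Y(s,t)\setminus\{t\}$ to $F$ and $P_Y(s,t)\setminus\{s\}$ to $P$}\label{l:lower}
\While{some element of $F$ or $P$ has not been scanned\label{l:search}}{
to scan $a\in F$: add $u$ to $P$ for each $(sa,ut)\in\Left(s,a,t)$\;
to scan $u\in P$: add $a$ to $F$ for each $(sa,ut)\in\Right(s,u,t)$\;}
\lIf{$w(s,t)=\delta$}{add $t$ to $F$ and $s$ to $P$}\label{l:edge}
$F(s,t)\gets F$; $P(s,t)\gets P$; mark $(s,t)$ settled; \textsc{extend}$(s,t)$\;}
give every unsettled pair distance $\infty$\;
\caption{\fixup{} for the level $(Y,X)$}\label{alg:fixup}
\end{algorithm}

\medskip\noindent
{\bf The Extension Step.}
It remains to describe \textsc{extend}. For each middle pair $(a,u)$ consider the sets
\begin{align*}
L(a,u)&=\{s:a\in F(s,u)\}, & R(a,u)&=\{t:u\in P(a,t)\},\\
\hat L(a,u)&=\{s:a=\min F(s,u)\}, & \hat R(a,u)&=\{t:u=\min P(a,t)\}.
\end{align*}
The left-canonical tuples, right-canonical tuples and roots with this middle pair correspond exactly to the products
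\begin{equation}\label{eq:products}
\hat L\times R,\qquad L\times\hat R,\qquad\hat L\times\hat R.
\end{equation}
The sets are emptied at the start of \fixup. The call \textsc{extend}$(x,y)$ inserts the entries that come from $F(x,y)$ and $P(x,y)$. That is, it inserts $x$ into $L(a,y)$ for each $a\in F(x,y)$, it inserts $y$ into $R(x,u)$ for each $u\in P(x,y)$, and it inserts one entry into an $\hat L$ set and one into an $\hat R$ set.

Each inserted entry forms tuples with the entries already present on the other side of \eqref{eq:products}. Of these tuples, \textsc{extend} \emph{creates} (stores) those that contain a center and are not survivors. When it creates a root for an unsettled pair, it lowers the key of that pair to the weight of the root if this is smaller.

\begin{lemma}\label{lem:extend}
If the tables are correct for all settled pairs, then \textsc{extend}$(x,y)$ can be run in time $O(1+|F(x,y)|+|P(x,y)|)$ plus a constant times the price of the tuples it creates.
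\end{lemma}

\begin{proof}
We must avoid enumerating tuples that are not created. First, we keep a flag that says whether $I(x,y)$ contains a center. Since $I(x,y)=\{y\}\cup\bigcup_{u\in P(x,y)}I(x,u)$, the flag is computed in $O(1+|P(x,y)|)$ time when $(x,y)$ is settled. The middle pairs that receive entries have smaller distance than $(x,y)$, so their flags are known. A tuple $(sa,ut)$ contains a center iff the flag of $(a,u)$ is set, or $s$ is a center, or $t$ is a center.

Second, call an entry of one of the four sets of $(a,u)$ \emph{old} if it is not $v$, it was in the same set before the change, and $v$ was not in $I(a,u)$ before the change. This is an $O(1)$ time test on the old distances and the old minima of $F$ and $P$. In a new level no entry is old.

We claim that a tuple of the new store is a survivor iff both of its entries are old. A survivor has two old entries by definition. Conversely, a tuple with two old entries was canonical, of the same kind, before the change, and did not contain $v$. By Lemma~\ref{lem:stable} it contained the same vertices then as now, including a center. So it was stored and it survived.

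We split each set into four lists, by whether an entry is old and whether it is a center. Whether a tuple is to be created then depends only on the flag and on the lists that hold its two entries. A new entry is paired only with the lists for which the answer is yes.
\end{proof}

\begin{lemma}\label{lem:fixup}
Procedure \fixup{} computes the tables of $G[X]$ and completes the store. It takes time $O(n\nu^*+n^2\log n)$ plus a constant times the price of the tuples it creates.
\end{lemma}

\begin{proof}
We show by induction that the settled pairs have correct tables. While this holds, every stored tuple is a canonical tuple of $G[X]$. Moreover, a tuple $(sa,ut)$ of the store is present as soon as $(s,u)$ and $(a,t)$ are both settled. Each finite key is the weight of a walk in $G[X]$, so it is at least the distance of its pair.

Let $\delta$ be the least distance of an unsettled pair. If $\delta=\infty$, the loop correctly stops. Otherwise let $(s,t)$ be any unsettled pair at distance $\delta$, and let $\tau=(sa,ut)$ be a canonical ST for this pair. We claim that
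\begin{equation}\label{eq:either}
\tau\text{ is stored,\quad or\quad } d_Y(s,t)=\delta,\ a\in F_Y(s,t)\text{ and }u\in P_Y(s,t).
\end{equation}
The pairs $(s,u)$ and $(a,t)$ have distance less than $\delta$, so they are settled. Hence $\tau$ is stored if it contains a center. If it does not, then by Lemma~\ref{lem:stable} it is an LST of weight $\delta$ in $G[Y]$. As $d_Y(s,t)\ge\delta$, it is an ST there. This proves \eqref{eq:either}.

Either $w(s,t)=\delta$, or $(s,t)$ has a node and hence a root ST by Lemma~\ref{lem:forest}(3). By \eqref{eq:either}, $\mathit{key}(s,t)=\delta$ in both cases. No key is smaller. So the pair taken next has key $\delta$ and distance $\delta$; call it $(s,t)$ again.

Line~\ref{l:roots} and the loop in line~\ref{l:search} add only nodes of $(s,t)$, by Lemma~\ref{lem:forest}(1). So does line~\ref{l:lower}, because shortest paths of $G[Y]$ of weight $\delta$ are shortest in $G[X]$. We check that every node is added, by induction along its chain of parents. The two nodes of a root ST are added in line~\ref{l:roots} or line~\ref{l:lower}, by \eqref{eq:either}. Now take a node whose parent is added, and apply \eqref{eq:either} to the canonical ST that Lemma~\ref{lem:forest}(2) assigns to the node. Either this tuple is met when the parent is scanned, or the node is added in line~\ref{l:lower}. Finally, line~\ref{l:edge} accounts for the one-edge path. So $F(s,t)$ and $P(s,t)$ are correct, which completes the induction. At the end all pairs at finite distance are settled, so the store is complete.

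For the running time, every tuple met for $(s,t)$ is a canonical ST. By Lemma~\ref{lem:forest}(2) there is at most one of each kind per node. The roots of least weight are found by a top-down walk in $Q(s,t)$, in constant time each. With two bit arrays to detect duplicates, settling $(s,t)$ thus costs $O(1+|F(s,t)|+|P(s,t)|)$, and these costs sum to $O(n\nu^*)$ by \eqref{eq:size}. The heap of keys takes $O(\log n)$ time per pair and per created root. Lemma~\ref{lem:extend} covers the rest.
\end{proof}

\subsection{The Overall Algorithm}

We keep a stack of levels on the binary counter schedule of~\cite{Thorup04,PR}. For a level created at time $i$, the set $X$ consists of the vertices that have not been updated since time $i$. Its set $Y$ is the set $X$ of the level below, or $\emptyset$ for the \emph{base} level. Let $T=2^{\lceil\log_2n\rceil}$. At time $0$ we build the base level $(\emptyset,V)$. Algorithm~\ref{alg:main} handles the $i$-th update.

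\begin{algorithm}[ht]
\DontPrintSemicolon
\eIf{$T$ divides $i$}{
discard all levels; apply the update to $G$; build the base level $(\emptyset,V)$\;}{
let $2^j$ be the largest power of two dividing $i$; discard the levels created after time $i-2^j$\;
\For{each remaining level $(Y,X)$ with $v\in X$, from the bottom up}{
\cleanup$(v)$; delete $v$ from $X$ and $Y$; \fixup\;}
apply the update to $G$\;
push the level $(X',V)$, where $X'$ is the set $X$ of the top level, and build it with \fixup\;}
compute the BC scores from the tables of the top level\;
\caption{The $i$-th update, applied to vertex $v$}\label{alg:main}
\end{algorithm}

The update is applied to $G$ only after $v$ has left every level, so it does not alter any $G[X]$. The bottom-up order ensures that the tables of $G[Y]$ are current whenever \fixup{} reads them. The top level has $X=V$. By Lemma~\ref{lem:fixup} its tables are those of $G$, so the algorithm is correct.

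\section{Complexity of the Algorithm}\label{sec:cost}

Let $\Phi=n\nu^*+n^2\log n$. By Lemma~\ref{lem:count}, the canonical tuples that contain a given vertex have total price $O(\Phi)$.

\begin{lemma}\label{lem:level}
A level that starts with at most $k\ge1$ centers and undergoes at most $r$ changes costs $O((k+r)\Phi)$ time in total, including its construction and disposal.
\end{lemma}

\begin{proof}
Apart from the prices of tuples, each call to \cleanup{} or \fixup{} costs $O(\Phi)$. Each created tuple is either removed by some \cleanup$(v)$ or is still stored at the end. In the first case it contains $v$, and all such tuples have total price $O(r\Phi)$. In the second case it contains one of at most $k$ centers of the final graph, and all such tuples have total price $O(k\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $T\nmid i$ and that $2^j$ is the largest power of two dividing $i$. We say that the level created at time $i$ has \emph{order} $j$. It is discarded at time $i+2^j$. The level below it was created at time $i-2^j$, so its centers are among the $2^j$ vertices updated at times $i-2^j+1,\dots,i$. By Lemma~\ref{lem:level} it costs $O(2^j\Phi)$.

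A block of $T$ updates creates $T/2^{j+1}$ levels of each order $j<\log_2T$, and one base level of cost $O(T\Phi)$. The block therefore costs $O(T\Phi\log n)$.

At most $1+\log_2T$ levels exist at any time. We allocate the arrays of list heads once for each position in the stack, and reuse them. This takes $O(n\log n)$ time per new edge, hence $O(n^2\log n)$ per update and $O(n^3\log n)$ initially. The BC scores take $O(n\nu^*)$ time per update. So $r$ updates cost $O((r+n)\Phi\log n)$, which proves part 1.

For part 2 we keep only the level $(\emptyset,V)$ and never discard it. Each update calls \cleanup, changes the weights and calls \fixup. No proper induced subgraph occurs, so $\nu_0$ can replace $\nu^*$. By Lemma~\ref{lem:level}, $r$ updates cost $O((r+n)(n\nu_0+n^2\log n))$.

Finally, a canonical tuple of a given kind is determined by one edge and one vertex. Each level thus takes $O((m+n)n)$ space.
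\end{proof}

\section{Lower Bounds}\label{sec:lower}

Reductions from clique detection to dynamic problems appear in~\cite{GVW20,JX22}, and ours follows their general pattern. Let $q=\lceil n^\gamma\rceil$. The graphs below have $O(n)$ vertices and $\nu^*=O(nq)$. Padding with $O(n)$ isolated vertices brings them within the class in Theorem~\ref{th:lower}.

\begin{proof}[Proof of Theorem~\ref{th:lower}(1)]
Take three layers of sizes $n$, $q$ and $n$, with all edges from each layer to the next at weight $2$. Add vertices $x$ and $y$, with edges of weight $1$ from the first layer to $x$ and from $y$ to the third layer. There are $O(nq)$ edges in all. Repeatedly insert and delete an edge $(x,y)$ of weight $1$. The $nq$ edges from the second layer to the third belong to the out-dag of a first-layer vertex exactly when $(x,y)$ is absent. So each update changes at least $n^2q$ dag edges.
\end{proof}

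\begin{proof}[Proof of Theorem~\ref{th:lower}(2)]
Suppose that such an algorithm exists, with preprocessing time $O(n^c)$, where $c\ge2$ is an integer and $\epsilon\le1$. Let $k=c+2$. We detect a $k$-clique in a simple undirected graph $J$ on $\{1,\dots,n\}$, writing $\sim$ for adjacency in $J$.

Split the vertices of $J$ into $O(n/q)$ groups of size at most $q$. For a group $U$, build an unweighted acyclic graph with vertices $s_i,t_i,x_i,x_i',y_i,y_i'$ for each vertex $i$ of $J$, and $u_1,u_2,u_3$ for each $u\in U$. Its edges are:
\begin{itemize}
\item $s_i\to t_j$ if $i\not\sim j$ (in particular, if $i=j$);
\item $s_i\to u_1$ if $i\sim u$; \ $u_1\to u_2\to u_3$; \ $u_3\to t_j$ if $u\sim j$;
\item $s_i\to x_h$ if $i\not\sim h$, and $x_h'\to t_j$ for all $j$;
\item $s_i\to y_h$ for all $i$, and $y_h'\to t_j$ if $h\not\sim j$.
\end{itemize}
For each set $K$ of $k-3$ vertices of $J$, insert the edges $x_h\to x_h'$ and $y_h\to y_h'$ for all $h\in K$. Read the scores $BC(u_1)$ for $u\in U$, and then delete these edges again.

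While they are present, $d(s_i,t_j)\le3$ iff $i\not\sim j$ or some $h\in K$ is not adjacent to both $i$ and $j$. A path from $s_i$ to $t_j$ through $u_1$ has length $4$, and it exists iff $u\sim i$ and $u\sim j$. The only other pairs that contribute to $BC(u_1)$ are $(s_i,u_2)$ and $(s_i,u_3)$ with $i\sim u$, and each contributes $1$. Hence $BC(u_1)>2\deg_J(u)$ iff $J$ has an edge whose two ends are adjacent to $u$ and to all of $K$. It follows that $J$ has a $k$-clique iff this inequality holds for some $u$ and $K$ that together form a clique on $k-2$ vertices.

At any time, the paths through a given vertex, shortest or not, cover only $O(nq)$ edges. Indeed, the paths from $s_i$ use its own $O(n)$ edges, $O(nq)$ edges at the vertices $u_1,u_2,u_3$, and $O(kn)$ edges at the vertices $x'_h,y'_h$ with $h\in K$. The vertices $t_j$ are symmetric, and the paths through any other vertex cover $O(n)$ edges. So $\nu^*=O(nq)$, induced subgraphs included.

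The total time is $O\big((n/q)(n^c+n^{k-3}\,n^{2+\gamma-\epsilon})\big)=O(n^{k-\epsilon})$, which contradicts the hypothesis.
\end{proof}

\section{Algorithms for Arbitrary Graphs}\label{sec:general}

In this section we use the theorem of~\cite{DI04} as a black box: the distance matrix of a directed graph with nonnegative real weights can be maintained in $O(n^2\log^3n)$ amortized time per vertex update, over any sequence of $\Omega(n)$ updates. In particular, the distances in $G$ are always available.

\subsection{Listing the Small Sets}

The next lemma applies the standard method of isolating witnesses by sampling~\cite{Seidel95,AN96}.

\begin{lemma}\label{lem:list}
Let $1\le\ell\le n$. In $\tO(n^2\ell)$ amortized time per update one can report subsets of all the sets $P(s,t)$ and $I(s,t)$ so that, with high probability, every set of size at most $\ell$ is reported in full.
\end{lemma}

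\begin{proof}
Fix $U\subseteq V$. Take $G$ and a disjoint copy $G'$, with an edge of weight $1$ from each $v\in U$ to its copy $v'$. When $d(s,t)$ is finite, the distance from $s$ to $t'$ equals $d(s,t)+1$ iff $U$ meets $I(s,t)$.

Similarly, add to $G$ a sink $t'$ for each $t$, with an edge $(u,t')$ of weight $w(u,t)$ for each edge $(u,t)$ with $u\in U$. The distance from $s$ to $t'$ now equals $d(s,t)$ iff $U$ meets $P(s,t)$. An update to $G$ is two vertex updates in each of these graphs. So in $\tO(n^2)$ amortized time we know which of the sets meet $U$.

Draw $\Theta(\ell\log n)$ independent samples, each containing every vertex independently with probability $1/(2\ell)$. For each sample and each bit position, maintain the two structures above, taking for $U$ the sampled vertices in which that bit is $1$. If a sample meets one of the sets in exactly one vertex, the answers spell out this vertex in binary. We test each decoded vertex for membership in $O(1)$ time. A given element of a set of size at most $\ell$ is isolated by one sample with probability at least $\frac1{2\ell}(1-\frac1{2\ell})^{\ell-1}\ge\frac1{4\ell}$. A union bound over all pairs and elements finishes the proof.
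\end{proof}

After each update we also draw a set $Z$ that contains every vertex independently with probability $\min\{1,c\log n/\ell\}$, for a large constant $c$. Its expected size is $\tO(n/\ell)$. With high probability it meets every set $P(s,t)$ or $I(s,t)$ of size greater than $\ell$. In $O(n^2|Z|)$ time we find, for each of these sets, an element in $Z$ if there is one. With high probability the sets that miss $Z$ are reported in full by Lemma~\ref{lem:list}.

\begin{proof}[Proof of Theorem~\ref{th:general}(1)]
We may assume $\nu_0\le n^2$. Let $\ell=\lceil\sqrt{\nu_0}\rceil$. If $P(s,t)$ meets $Z$, compute it by testing all $n$ vertices. Since $\sum_{s,t}|P(s,t)|\le n\nu_0$, the expected number of such pairs is $\tO(n\nu_0/\ell)$. Including the BC scores, the cost is $\tO(n^2\ell+n^3/\ell+n^2\nu_0/\ell+n\nu_0)=\tO(n^2\sqrt{\nu_0})$.
\end{proof}

\subsection{Betweenness Without the Dags}

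The dags may have $\Theta(n^3)$ edges, so we now represent them algebraically. Square brackets denote the $0/1$ value of a condition. A \emph{$(K,M)$-decomposition} is an identity
\begin{equation}\label{eq:dec}
[v\in I(s,t)]=\sum_{j=1}^{K}\alpha^j_{sv}\,\beta^j_{vt}\,\zeta^j_{st}+e(s,v,t)\qquad\text{for all }s,v,t,
\end{equation}
where $\alpha^j,\beta^j,\zeta^j$ are given $n\times n$ matrices and $e$ is given as a list of at most $M$ nonzero values.

\begin{lemma}\label{lem:dec}
From the distances and a $(K,M)$-decomposition, all counts $\sigma_{st}$ and all BC scores can be computed with $\tO(Kn^\omega+M+n^2)$ operations.
\end{lemma}

\begin{proof}
For matrices $A,B,C$ define
\[
(A\circ B)_{st}=\sum_v[v\in I(s,t)]\,A_{sv}B_{vt},\qquad
(C\diamond B)_{sv}=\sum_t[v\in I(s,t)]\,C_{st}B_{vt}.
\]
Substitute \eqref{eq:dec} into either sum. Each $j$ contributes one ordinary matrix product and three entrywise products, and $e$ contributes $M$ terms. So both are computed with $O(Kn^\omega+M+n^2)$ operations.

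Let $N^{(h)}_{st}$ be the number of shortest paths from $s$ to $t$ with exactly $h$ edges, and let $S^{(h)}=\sum_{i<h}N^{(i)}$. Then $S^{(1)}$ is the identity matrix and $N^{(1)}_{st}=[w(s,t)=d(s,t)<\infty]$. Splitting a shortest path after its $h$-th edge gives
\[
N^{(2h)}=N^{(h)}\circ N^{(h)},\qquad S^{(2h)}=S^{(h)}+N^{(h)}\circ S^{(h)}.
\]
As $\sigma=S^{(h)}$ for $h\ge n$, we obtain $\sigma$ after $\lceil\log_2n\rceil$ doublings.

Let $B$ be $\sigma$ with its diagonal set to $0$. Let $C_{st}=1/\sigma_{st}$ if $s$ reaches $t$, and $C_{st}=0$ otherwise. Since $\sigma_{st}(v)=[v\in I(s,t)]\,\sigma_{sv}\sigma_{vt}$, we have $BC(v)=\sum_sB_{sv}\,(C\diamond B)_{sv}$.
\end{proof}

We give two constructions of a decomposition. The first is the combination of Fredman's trick~\cite{Fredman76} with Matou\v{s}ek's method~\cite{Mat91} that Chan, Vassilevska Williams and Xu~\cite{CVX23} introduced for counting problems. The second works modulo a prime and subtracts the false positives, as in~\cite{CGIMPS16,CDX22}. The dynamic setting supplies the distances and the small sets at low cost.

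\begin{proof}[Proof of Theorem~\ref{th:general}(2) and (3)]
Let $\ell$ and $r$ be integer parameters. If $I(s,t)$ meets $Z$, we \emph{assign} the pair $(s,t)$ to one vertex $z\in Z\cap I(s,t)$. For an unassigned pair, we put $e(s,v,t)=1$ for each reported $v\in I(s,t)$, and we set $\zeta^j_{st}=0$ for all $j$. This takes $\tO(n^2\ell)$ entries of $e$.

For each $z\in Z$ and each vertex $v$, give every source $s$ the \emph{label} $d(s,v)-d(s,z)$ and every target $t$ the label $d(z,t)-d(v,t)$. A label is left undefined if one of its distances is infinite. If $(s,t)$ is assigned to $z$, then $d(s,t)=d(s,z)+d(z,t)$, and so
\begin{equation}\label{eq:label}
d(s,v)+d(v,t)-d(s,t)=\text{label}(s)-\text{label}(t)
\end{equation}
whenever the left side is finite. Thus $v\in I(s,t)$ iff both labels are defined and equal. Sorting all labels takes $\tO(n^3/\ell)$ time, which is dominated by the other costs below.

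\emph{Real weights.} For fixed $z$ and $v$, call a label \emph{frequent} if more than $n/r$ sources have it. There are fewer than $r$ frequent labels. For each $z\in Z$ and $j\le r$ we use one term of \eqref{eq:dec}. In it, $\alpha_{sv}$ indicates that the source $s$ has the $j$-th frequent label of $(z,v)$, $\beta_{vt}$ indicates the same for the target $t$, and $\zeta_{st}$ indicates that $(s,t)$ is assigned to $z$.

For each $(z,v)$, at most $n^2/r$ pairs $(s,t)$ share a label that is not frequent. We enumerate them and put $e(s,v,t)=1$ for those assigned to $z$. This gives a decomposition with $K=\tO(nr/\ell)$ and $M=\tO(n^2\ell+n^4/(\ell r))$. By Lemmas~\ref{lem:list} and~\ref{lem:dec}, an update costs
\[
\tO\big(n^2\ell+n^4/(\ell r)+n^{1+\omega}r/\ell\big).
\]
Taking $r=\lceil n^{(3-\omega)/2}\rceil$ and $\ell=\lceil n^{(1+\omega)/4}\rceil$ gives $\tO(n^{(9+\omega)/4})$.

\emph{Integer weights.} Let $r=\lceil n^{2-2\omega/3}\rceil$ and $\ell=\lceil n^{\omega/3}\rceil$. Choose a uniformly random prime $p\in[r,2r]$, and write $\bar d$ for $d\bmod p$. By inverting a Vandermonde matrix, in $O(p^3)=O(n^2)$ operations, we find rationals $\lambda_{j,b}$ such that
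\[
\sum_{j=1}^{2p-1}\lambda_{j,b}\,j^{\,h}=[h\equiv b\ (\mathrm{mod}\ p)]\qquad\text{for }0\le h\le2p-2,\ \ 0\le b<p.
\]
Put $\alpha^j_{sv}=j^{\bar d(s,v)}$ and $\beta^j_{vt}=j^{\bar d(v,t)}$, with value $0$ where the distance is infinite. Put $\zeta^j_{st}=\lambda_{j,\bar d(s,t)}$ for assigned pairs. By \eqref{eq:label}, for an assigned pair the sum in \eqref{eq:dec} is $1$ if the two labels are defined and congruent modulo $p$, and it is $0$ otherwise.

It remains to put $e(s,v,t)=-1$ when the labels are congruent but different. For each $(z,v)$ we sort the labels by residue and then by value. We can then enumerate all pairs $(s,t)$ with congruent but different labels in constant time each, and we keep those assigned to $z$. A nonzero integer of size $n^{O(1)}$ has $O(1)$ prime factors in $[r,2r]$, and this range contains $\Omega(r/\log r)$ primes. So the expected number of enumerated pairs, over all $(z,v)$, is $\tO(n^4/(\ell r))$. Here $K=O(r)$, and an update costs
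\[
\tO\big(n^2\ell+n^4/(\ell r)+rn^\omega\big)=\tO(n^{2+\omega/3}).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

Keeping a spanning forest of the tuple system reduces the amortized cost of fully dynamic APASP and BC from $O({\nu^*}^2\log^2n)$ to $O(n\nu^*\log n+n^2\log^2n)$. Up to logarithmic factors this is optimal for algorithms that keep the dags explicitly. Under the clique hypothesis its exponent is also optimal for combinatorial BC algorithms.

Three questions remain open. The first is whether $\nu^*$ can be replaced by $\nu_0$ in Theorem~\ref{th:main}(1); our bounds in terms of $\nu_0$ leave a gap between $n\nu_0$ and $n^2\sqrt{\nu_0}$. The second is whether the factor $\log n$ that comes from the levels can be removed. The third concerns the counts $\sigma_{st}$ alone. Theorem~\ref{th:lower} does not apply to them, and it may be possible to maintain them on every graph in $\tO(n^2)$ amortized time.

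\end{document}
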